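\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}\newcommand{\bz}{\mathbf z}
\newcommand{\bff}{\mathbf f}\newcommand{\bmm}{\mathbf m}
\newcommand{\B}{\mathbb B}\newcommand{\I}{\mathbb I}
\newcommand{\PP}{\mathbb P}\newcommand{\Sp}{\mathbb S_+}
\newcommand{\sR}{\mathscr R}\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\n}[1]{\|#1\|}
\DeclareMathOperator{\tr}{Tr}\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Two-phase viscoelastic flows without stress diffusion]{On a nonlocal diffuse interface model for viscoelastic two-phase flows: global regularity without stress diffusion}
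\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a diffuse interface model for a Newtonian fluid mixed with an Oldroyd-B fluid or a neo-Hookean Kelvin--Voigt solid. The interfacial energy is nonlocal, the potential is logarithmic, and the equation for the Cauchy--Green tensor has neither stress diffusion nor nonlinear damping. We prove that arbitrary smooth periodic data generate a unique global smooth solution in two dimensions, and also in three dimensions for creeping flow. In two dimensions the densities may be unmatched if the shear modulus is interpolated quadratically. For three-dimensional flow with inertia we obtain a Prodi--Serrin criterion involving only the velocity, as well as global finite energy weak solutions without defect measure. The proofs rest on the observation that the chemical potential bounds the elastic stress pointwise.
\end{abstract}
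\maketitle

\section{Introduction}
This article is concerned with the flow of two incompressible materials, one Newtonian and one viscoelastic, which are separated by a diffuse interface. Mokbel--Abels--Aland \cite{MAA} proposed a thermodynamically consistent model of this kind in order to describe fluid-structure interaction with large deformations and changes of topology. Liu--Trautwein \cite{LT} constructed weak solutions in two dimensions, after adding a stress diffusion which the model does not contain, and for a shear modulus that is positive in both phases.

We return to the situation of \cite{MAA}, in which there is no stress diffusion and the fluid phase has no shear modulus. For the interface we use the nonlocal energy of Giacomin--Lebowitz \cite{GL} in place of the Ginzburg--Landau energy. It turns out that the coupling to the phase field then supplies the estimate that is missing for a single Oldroyd-B fluid.

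Let $\Omega=\mathbb R^d/\mathbb Z^d$ with $d\in\{2,3\}$, $Q_T=\Omega\times(0,T)$ and $D_t=\partial_t+\bu\cdot\nabla$. The system reads
\begin{subequations}\label{model}
\begin{align}
\rho(\phi)D_t\bu+(\mathbf J\cdot\nabla)\bu-\nu\Delta\bu+\nabla\pi&=\Div\big(\mu(\phi)(\B-\I)\big)+\phi\,\nabla K*\phi,\label{mom}\\
\Div\bu&=0,\\
D_t\B+\gamma(\phi)(\B-\I)&=\nabla\bu\,\B+\B\,\nabla\bu^\top,\label{Beq}\\
D_t\phi&=m\Delta q,\label{CH}\\
q&=\Psi'(\phi)-K*\phi+\mu'(\phi)e(\B),\label{chem}
\end{align}
\end{subequations}
with $(\bu,\B,\phi)(0)=(\bu_0,\B_0,\phi_0)$. Here $\bu$ is the velocity, $\pi$ the pressure and $q$ the chemical potential. The left Cauchy--Green tensor $\B$ takes values in the cone $\Sp$ of symmetric positive definite matrices. The order parameter $\phi$ equals $-1$ in the Newtonian phase and $1$ in the viscoelastic phase. The coefficients $\nu,m,\mu,\gamma$ are the viscosity, mobility, shear modulus and relaxation rate, and $K$ is the interaction kernel. Further,
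\begin{gather*}
\rho(\phi)=\tfrac{1-\phi}2\rho_1+\tfrac{1+\phi}2\rho_2,\qquad \mathbf J=-m\rho'\nabla q,\qquad e(\B)=\tfrac12\tr(\B-\ln\B-\I),\\
\Psi(\phi)=W(\phi)+\frac{\phi^2}2\int_\Omega K,\qquad
W(\phi)=\frac\theta2\sum_\pm(1\pm\phi)\ln(1\pm\phi)-\frac{\theta_c}2\phi^2.
\end{gather*}
The flux $\mathbf J$ is that of Abels--Garcke--Gr\"un \cite{AGG}. Up to a gradient, the last term in \eqref{mom} is the force $q\nabla\phi+\mu(\phi)\nabla e(\B)$ used in \cite{LT}.

The total energy is
\[
\mathcal E=\int_\Omega\Big(\frac{\rho(\phi)}2|\bu|^2+\mu(\phi)e(\B)+W(\phi)\Big)+\frac14\int_\Omega\int_\Omega K(x-y)|\phi(x)-\phi(y)|^2.
\]
Multiply \eqref{mom} by $\bu$, \eqref{Beq} by $\frac\mu2(\I-\B^{-1})$ and \eqref{CH} by $q$, and use $\partial_t\rho+\Div(\rho\bu+\mathbf J)=0$. With $\mathcal D(\B)=\frac12\tr(\B+\B^{-1}-2\I)\ge0$, smooth solutions are seen to satisfy
\begin{equation}\label{energy}
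\mathcal E(t)+\int_{Q_t}\Big(\nu|\nabla\bu|^2+m|\nabla q|^2+\mu(\phi)\gamma(\phi)\mathcal D(\B)\Big)=\mathcal E(0).
\end{equation}

\subsection{State of the Art}
With stress diffusion, the planar Oldroyd-B system has global weak solutions by Barrett--Boyaval \cite{BB} and global smooth solutions by Constantin--Kliegl \cite{CK}; see also \cite{WZZ} for creeping flow. In three dimensions, Bathory--Bul\'\i\v cek--M\'alek \cite{BBM} obtained weak solutions after adding a quadratic term to the elastic energy.

Without diffusion, the energy controls the stress only in $L^\infty(0,T;L^1)$. This is far from the supremum bounds in the continuation criteria of Chemin--Masmoudi \cite{ChM}, and the large-data theory has advanced by changing the material law. Weak solutions exist for the corotational derivative \cite{LM} and for superlinear relaxation, as in the Giesekus model \cite{Mas,BLM}. Global regularity holds for laws which bound the stress a priori, such as those of rod suspensions \cite{CM,OT} and the integral and differential models studied by Chupin \cite{Chu1,Chu2}.

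The two-phase existence results \cite{LT,GKT} use stress diffusion and are two-dimensional. Cheng--Lasarzik--Thomas \cite{CLT} removed the diffusion from a corotational viscoplastic model by passing to dissipative solutions, which need not satisfy the equations in distributions. For two Newtonian phases, the nonlocal model with unmatched densities was treated by Frigeri \cite{Fri} and Gal--Giorgini--Grasselli--Poiatti \cite{GGGP}.

We are not aware of an earlier large-data regularity theorem for a two-phase model with the upper convected derivative, a Hookean stress, linear relaxation and no stress diffusion.

\subsection{Main results}
\begin{assumption}\label{ass}
We impose the following conditions.
\begin{enumerate}
\item[(H1)] $K\in W^{1,1}(\Omega)$ is even, $\Delta K$ is a finite measure, $\theta>0$ and $\theta+\int_\Omega K>\theta_c$.
\item[(H2)] $\nu,m>0$ are constants, and $\gamma\in C^\infty([-1,1])$ is nonnegative.
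\item[(H3)] $\mu(\phi)=G(1+\phi)^\sigma$ with $G>0$, and one of three regimes holds:
\begin{enumerate}
\item[(I)] \emph{unmatched densities}: $d=2$, $\sigma=2$ and $\rho_1,\rho_2>0$;
\item[(II)] \emph{matched densities}: $d\in\{2,3\}$, $\sigma=1$ and $\rho_1=\rho_2>0$;
\item[(III)] \emph{creeping flow}: $d\in\{2,3\}$, $\sigma=1$ and $\rho_1=\rho_2=0$. In this case $\int_\Omega\bu=0$ replaces the initial condition for $\bu$.
\end{enumerate}
\end{enumerate}
\end{assumption}

By \emph{smooth data} we mean a solenoidal $\bu_0\in C^\infty(\Omega;\mathbb R^d)$ together with $\B_0\in C^\infty(\Omega;\Sp)$ and $\phi_0\in C^\infty(\Omega;(-1,1))$. A \emph{smooth solution} is a $C^\infty$ solution with $\B\in\Sp$, $|\phi|<1$ and $\int_\Omega\pi=0$.

\begin{theorem}[Proved in Section \ref{sec:complete}]\label{thm:main}
Let Assumption \ref{ass} hold, and let $d=2$, or let $d=3$ in regime (III). Then for all smooth data, \eqref{model} has a unique smooth solution on $\Omega\times[0,\infty)$.
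\end{theorem}

In the remaining case, regularity is decided by the same condition as for the Navier--Stokes equations.

\begin{theorem}[Proved in Section \ref{sec:complete}]\label{thm:serrin}
Let Assumption \ref{ass} hold in regime (II) with $d=3$. Then all smooth data have a unique maximal smooth solution, defined on $[0,T_*)$. If $T_*<\infty$, then $\int_0^{T_*}\n{\bu}_{L^6}^4\,\mathrm dt=\infty$.
\end{theorem}

\begin{definition}\label{def:weak}
In regime (II), $(\bu,\B,\phi,q)$ is a finite energy weak solution on $(0,T)$ if:
\begin{enumerate}
\item $\bu\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ is solenoidal, $q\in L^2(0,T;H^1)$, $|\phi|<1$ and $\B\in\Sp$ a.e., and $\mu(\phi)(\B-\I)\in L^\infty(0,T;L^1)\cap L^2(0,T;L^6)$;
\item \eqref{mom} and \eqref{CH} hold in distributions, with their initial conditions, and \eqref{chem} holds a.e.;
\item with $X$ the DiPerna--Lions flow of $\bu$, for a.e.\ $y$ the map $t\mapsto\B(X(y,t),t)$ is an absolutely continuous curve in $\Sp$ which starts at $\B_0(y)$ and solves \eqref{Beq};
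\item \eqref{energy} holds with ``$\le$'' for a.e.\ $t$.
\end{enumerate}
\end{definition}

By (3), equation \eqref{Beq} holds in particular in the renormalized sense.

\begin{theorem}[Proved in Section \ref{sec:weak}]\label{thm:weak}
Let Assumption \ref{ass} hold in regime (II) with $d\in\{2,3\}$. Let $\bu_0\in L^2$ be solenoidal, $\B_0\in\Sp$ a.e.\ with $e(\B_0)\in L^1$, and $|\phi_0|\le1$ with $|\int_\Omega\phi_0|<1$. Then for every $T>0$ there is a finite energy weak solution on $(0,T)$.
\end{theorem}

\begin{remark}[Material laws]
No parameter is assumed to be small. The phase $\phi=1$ is an Oldroyd-B fluid if $\gamma(1)>0$ and a neo-Hookean Kelvin--Voigt solid if $\gamma(1)=0$. Even $\gamma\equiv0$ is allowed. The linear modulus $\sigma=1$ is the one chosen in \cite{MAA}. Condition (H1) admits the kernel of $\delta^{-1}(1-\delta\epsilon\Delta)^{-1}$ for $\epsilon>0$ and every small $\delta>0$. For this kernel, \eqref{chem} is the usual chemical potential with $-\epsilon\Delta$ replaced by its Yosida approximation.
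\end{remark}

\begin{remark}[Limitations]
Our theorems do not cover a single Oldroyd-B fluid or the Ginzburg--Landau energy itself. The bound \eqref{keyintro} below fails if $\mu(-1)>0$. With a gradient energy it acquires a term $(1+\phi)\Delta\phi$ which we cannot control. We also do not treat walls, variable viscosity or mobility, or the infinite relaxation rate which \cite{MAA} assign to the pure fluid.
\end{remark}

\subsection{Strategy of the Proof (Technical Discussions)}
The term $\mu'(\phi)e(\B)$ in \eqref{chem} is required by the energy law, and it drives the elastic phase out of highly strained regions. If $e(\B)$ is much larger than $q$, then $\Psi'(\phi)$ is very negative, and so $\mu(\phi)$ is small. Quantitatively,
\begin{equation}\label{keyintro}
|\mu(\phi)(\B-\I)|\le C(1+|q|).
\end{equation}
Since $\nabla q$ appears in the dissipation, the stress lies in $L^2(0,T;L^6)$.

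To go further we need estimates for $q$ which involve neither the size nor the derivatives of $\B$. We multiply \eqref{CH} by $D_tq$. Then only the material derivative of $\B$ occurs, and it carries a weight which is small exactly where $\B$ is large. For unmatched densities this estimate is coupled to the velocity through $\mathbf J$ in a critical way, and we close it by an Osgood inequality. This step uses $\sigma=2$.

Next we subtract from $\bu$ the Stokes flow generated by the stress, in analogy with the effective viscous flux, and propagate $|\nabla\B|/(1+\tr\B)$ in $L^p$ by a logarithmic Gronwall argument. This part follows ideas of \cite{CM,OT}, and the normalization of the gradient is inspired by \cite{Chu1}. For weak solutions we use the propagation of compactness introduced in \cite{LM,Mas}, carried out along particle paths.

\subsection{Outline}
Section \ref{sec:prelim} collects auxiliary results. Section \ref{sec:stress} contains the stress bound and its first consequences. Smooth solutions are treated in Section \ref{sec:reg} and weak solutions in Section \ref{sec:weak}. Local existence is proved in Appendix \ref{sec:local}.

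\section{Preliminaries}\label{sec:prelim}
\subsection{Conventions}
The values of $\nu,m,G$, and of $\rho$ in regime (II), only affect constants, and we set them equal to $1$. We write $\n{\cdot}_p$ for the norm of $L^p(\Omega)$, $\n{\cdot}=\n{\cdot}_2$ and $L^s_tE=L^s(0,T;E)$. The Leray projection is $\PP$. For $\eta>0$, $\sR_\eta$ is the convolution with a standard nonnegative mollifier, and $\sR_0$ is the identity.

We freely use the Gagliardo--Nirenberg inequalities, Agmon's inequality $\n g_\infty^2\le C\n g_{H^1}\n g_{H^2}$, and the Moser estimates for products, compositions and commutators \cite{BCD}. If $\Div\bu=0$ and $D_t\B=g$, the latter give
\begin{equation}\label{transport}
\ddt\n\B_{H^j}\le C\n{\nabla\bu}_\infty\n\B_{H^j}+C\n\B_\infty\n\bu_{H^{j+1}}+\n g_{H^j}.
\end{equation}
We also use maximal regularity \cite{HP}: if $1<r,s<\infty$, $\partial_tz-\Delta z=g$ and $z(0)=0$, then
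\[
\n{\partial_tz}_{L^s_tL^r}+\n z_{L^s_tW^{2,r}}\le C\n g_{L^s_tL^r}.
\]
Hence $\n{\nabla z}_{L^s_tL^r}\le C\n F_{L^s_tL^r}$ if $g=\PP\Div F$.

The operator $\mathcal S=(-\Delta)^{-1}\PP\Div$ is bounded from $L^r$ to $W^{1,r}$ for $1<r<\infty$. For $p>d$ it satisfies
\begin{equation}\label{logS}
\n{\nabla\mathcal SF}_\infty\le C(1+\n F_\infty)\ln(2+\n{\nabla F}_p),
\end{equation}
because the $j$th dyadic block of $\nabla\mathcal SF$ is bounded by $C\min\{\n F_\infty,2^{-j(1-d/p)}\n{\nabla F}_p\}$. Finally, (H1) implies that convolution with $K$ maps $H^j$ to $H^{j+2}$.

\subsection{Auxiliary Results}
The function $e$ is convex and nonnegative, and its sublevel sets are compact in $\Sp$. With $N=1+\tr\B$ we have $|\B-\I|\le CN\le C(1+e(\B))$.

\begin{lemma}\label{lem:ode}
Let $\B(t)\in\Sp$ solve $\dot\B=A\B+\B A^\top-\gamma(\B-\I)$ with $\tr A(t)=0$ and $\gamma(t)\ge0$. Then
\[
\ddt e(\B)=(\B-\I):A-\gamma\mathcal D(\B)\le C|A|(1+e(\B)),\qquad\ddt\ln\det\B=\gamma(\tr\B^{-1}-d),
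\]
and $\det\B(t)\ge\min\{1,\det\B(0)\}$.
\end{lemma}
\begin{proof}
The identities follow from the chain rule. If $\det\B\le1$, then $\tr\B^{-1}\ge d$ by the inequality of arithmetic and geometric means, which gives the last claim.
\end{proof}

The next lemma is a form of the Brezis--Gallou\"et inequality.

\begin{lemma}\label{lem:BG}
Let $d=2$ and $\int_\Omega g=0$, and let $g_\lambda$ be the part of $g$ with frequencies $|\xi|\le\lambda$. For $0<\lambda_0\le\lambda$,
\begin{gather*}
\n{g_\lambda}_\infty^2\le C\lambda_0^2\n g^2+C\big(1+\ln(\lambda/\lambda_0)\big)\n{\nabla g}^2,\\
\n{g-g_\lambda}_4^2\le C\lambda^{-1}\n{\nabla g}^2,\qquad\n{g-g_\lambda}_\infty\le C\lambda^{-1}\n{\Delta g}.
\end{gather*}
\end{lemma}
\begin{proof}
For the supremum bounds, apply the Cauchy--Schwarz inequality to the Fourier series on $0<|\xi|\le\lambda_0$, on $\lambda_0<|\xi|\le\lambda$ and on $|\xi|>\lambda$. The $L^4$ bound follows from Ladyzhenskaya's inequality.
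\end{proof}

Let $\mathbb E_k=H^1(0,T;H^{k-1})\cap L^2_tH^{k+1}\cap C([0,T];H^k)$. For $\Pi\in\{\mathrm{id},\PP\}$ and a measurable function $b$ with $0<b_0\le b\le b_1$, consider
\begin{equation}\label{lin}
\Pi(b\,\partial_tz)-\Delta z=\Pi g,\qquad\Pi z=z.
\end{equation}

\begin{lemma}\label{lem:lin}
\begin{enumerate}
\item[(i)] Classical solutions satisfy $\ddt\n{\nabla z}^2+c\n{\Delta z}^2\le C\n g^2$.
\item[(ii)] There is $p\in(2,3]$, depending only on $b_0,b_1,T$, such that classical solutions satisfy $\n z_{L^{p'}_tW^{2,p}}\le C(\n{z(0)}_{H^3}+\n g_{L^{p'}_tL^p})$, where $p'=p/(p-1)$.
\item[(iii)] Let $k=2$ and $b\in L^\infty_tW^{1,p}$ for some $p>d$, or let $k\ge3$ and $b\in L^\infty_tH^{k-1}$. Then the initial value problem for \eqref{lin} is uniquely solvable in $\mathbb E_k$, and
\[
\n z_{\mathbb E_k}\le C\big(\n{z(0)}_{H^k}+\n g_{L^2_tH^{k-1}}\big).
\]
Here $C$ depends only on $b_0$, on this norm of $b$ and on an upper bound for $T$.
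\end{enumerate}
\end{lemma}
\begin{proof}
(i) Multiply by $\partial_tz$ and use $\n{\Delta z}\le b_1\n{\partial_tz}+\n g$.

(ii) This is Meyers' perturbation argument. Let $\mathcal Tg=b_1\partial_ty$, where $b_1\partial_ty-\Delta y=\Pi g$ and $y(0)=0$. Testing with $\partial_ty$ shows that $\mathcal T$ has norm at most $1$ on $L^2_tL^2$, and $\mathcal T$ is bounded on $L^{3/2}_tL^3$. By complex interpolation, its norm on $L^{p'}_tL^p$ satisfies $(1-b_0/b_1)\n{\mathcal T}<1$ for $p$ close to $2$. Write \eqref{lin} as
\[
b_1\partial_tz-\Delta z=\Pi\big(g+(1-b/b_1)\,b_1\partial_tz\big).
\]
Absorbing the last term bounds $\partial_tz$, and maximal regularity then bounds $z$.

(iii) For $|\alpha|\le k-1$, the commutator $[\partial^\alpha,b]y$ consists of terms $\nabla^jb\,\nabla^iy$ with $j\ge1$ and $i+j\le k-1$. If $k=2$, we place the two factors in $L^p$ and $L^{2p/(p-2)}$. If $k\ge3$, we place them in $L^6$ and $L^3$ for $j\le k-2$, and in $L^2$ and $L^\infty$ for $j=k-1$. Each time $y$ is measured in a space into which $H^{k-1}$ embeds compactly. Hence
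\[
\n{[\partial^\alpha,b]y}\le\varepsilon\n y_{H^{k-1}}+C_\varepsilon\n y.
\]
Apply $\partial^\alpha$ to \eqref{lin}, multiply by $\partial^\alpha\partial_tz$ and sum. Then add a large multiple of the identity for $\alpha=0$, which contains no commutator. This bounds $\partial_tz$ in $L^2_tH^{k-1}$ and $z$ in $L^\infty_tH^k$, and the equation bounds $\Delta z$. The same estimate holds for the Fourier--Galerkin approximation, which gives existence.
\end{proof}

\begin{lemma}\label{lem:flow}
Let $\bu^n$ be smooth solenoidal fields with flows $X^n$, bounded in $L^2_tH^1$ and converging to $\bu$ in $L^2(Q_T)$. Let $X$ be the DiPerna--Lions flow of $\bu$, and write $(g\circ X)(y,t)=g(X(y,t),t)$. Then $g^n\to g$ if and only if $g^n\circ X^n\to g\circ X$. This holds for convergence in measure, strong convergence in $L^r(Q_T)$ with $1\le r<\infty$, and weak convergence in $L^r(Q_T)$ with $1<r<\infty$.
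\end{lemma}
\begin{proof}
By \cite[Sections II and III]{DL}, the maps $X(\cdot,t)$ preserve measure and are invertible a.e., and $X^n\to X$ in measure. Approximation by continuous functions shows that $g\circ X^n\to g\circ X$ for each fixed $g$, in measure and also in $L^r$ if $g\in L^r$. The claims follow, since all these maps preserve measure and every test function has the form $\psi\circ X$.
\end{proof}

\section{The Stress Bound}\label{sec:stress}
\subsection{Pointwise Estimates}
We abbreviate $e=e(\B)$ and set
\begin{equation}\label{defs}
h=q+K*\phi=\Psi'(\phi)+\mu'(\phi)e,\qquad a=\Psi''(\phi)+\mu''(\phi)e,\qquad\Sigma=\mu(\phi)(\B-\I).
\end{equation}
By (H1), $\Psi''(\phi)\ge c/(1-\phi^2)$. Thus for fixed $\B$, the map $\phi\mapsto h$ is a diffeomorphism of $(-1,1)$ onto $\mathbb R$, with derivative $a\ge c$. Its inverse $\phi=\Phi(h,\B)$ is smooth on $\mathbb R\times\Sp$.

\begin{lemma}\label{lem:key}
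Let $h\in\mathbb R$, $\B\in\Sp$, $\phi=\Phi(h,\B)$ and $M=1+|h|$. Then
\begin{equation}\label{key}
|\Sigma|+\mu(\phi)(1+e)\le CM,\qquad a^{-1}\mu'(\phi)^2N^2\le CM^{3-\sigma}.
\end{equation}
If $\sigma=2$, then $a\ge cN$. If $\sigma=1$, then
\begin{equation}\label{key1}
a^{-1}\le C(1+\phi),\qquad(1+\phi)(1+e)^j\le CM^j\quad\text{for }1\le j\le4.
\end{equation}
\end{lemma}
\begin{proof}
Since $\Psi'(\phi)\ge\frac\theta2\ln(1+\phi)-C$, we have
\[
0\le\mu'(\phi)e\le CM+\tfrac\theta2|\ln(1+\phi)|.
\]
The functions $s|\ln s|^j$ are bounded on $(0,2)$. Multiplying by $1+\phi$ and using $(1+\phi)\mu'=\sigma\mu$, we get the first bound in \eqref{key}. If $\sigma=1$, we take the $j$th power before multiplying and obtain \eqref{key1}, which implies the second bound in \eqref{key}. If $\sigma=2$, then $a\ge c+2e\ge cN$ and $(\mu')^2=4\mu$, so the second bound follows from the first.
\end{proof}

\subsection{Regularized System}
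In regime (II) we allow the term $(\bu\cdot\nabla)\bu$ in \eqref{mom} to be replaced by Leray's $(\sR_\eta\bu\cdot\nabla)\bu$, with $\eta\ge0$. Nothing else is changed, and \eqref{energy} remains true. In the other regimes $\eta=0$. Put
\[
\bmm=\rho\,\sR_\eta\bu+\mathbf J,\qquad\bff=\phi\,\nabla K*\phi.
\]
The force $\bff$ is bounded, and it has mean zero because $K$ is even. Since $D_th=aD_t\phi+\mu'D_te$, the system for the unknowns $(\bu,h,\B)$ is
\begin{subequations}\label{sys}
\begin{align}
\PP(\rho\,\partial_t\bu)-\Delta\bu&=\PP g_1,&g_1&=\Div\Sigma+\bff-(\bmm\cdot\nabla)\bu,\label{sysu}\\
a^{-1}\partial_th-\Delta h&=g_2,&g_2&=a^{-1}(\mu'D_te-\bu\cdot\nabla h)-\Delta K*\phi,\label{sysh}\\
D_t\B&=g_3,&g_3&=\nabla\bu\,\B+\B\,\nabla\bu^\top-\gamma(\B-\I).
\end{align}
\end{subequations}
Here $\phi=\Phi(h,\B)$, and $D_te$ stands for $(\B-\I):\nabla\bu-\gamma\mathcal D(\B)$.

\begin{proposition}[Proved in Appendix \ref{sec:local}]\label{prop:local}
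For smooth data and $k\ge6$, system \eqref{sys} has a unique maximal solution on an interval $[0,T_k)$, with $(\bu,h)\in\mathbb E_k$ and $\B\in C([0,T];H^k(\Omega;\Sp))$ for all $T<T_k$. If $T_k<\infty$, then $\n{(\bu,h,\B)}_{H^k}+\n e_\infty$ is unbounded on $[0,T_k)$.
\end{proposition}

Until the end of Section \ref{sec:reg} we fix such a solution and a finite $T\le T_k$. Norms in time are taken over $(0,T)$.

\subsection{Uniform Energy Estimate}
\begin{lemma}\label{lem:energy}
There is $C$, depending on the solution only through upper bounds for $T$, $\mathcal E(0)$, $\n{e(\B_0)}_1$ and $(1-|\int_\Omega\phi_0|)^{-1}$, such that
\begin{gather}
\n{\sqrt\rho\,\bu}_{L^\infty_tL^2}+\n\bu_{L^2_tH^1}+\n{\nabla q}_{L^2_tL^2}+\n{\mu e}_{L^\infty_tL^1}\le C,\label{en1}\\
\n{\ln(1+e)}_{L^\infty_tL^1}+\n{D_t\ln(1+e)}_{L^1(Q_T)}\le C,\label{en2}\\
\n{h(t)}_{H^1}\le C(1+\n{\nabla q(t)}).\label{en3}
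\end{gather}
In particular, $\Sigma$ is bounded in $L^\infty_tL^1\cap L^2_tL^6$, uniformly in $\eta$.
\end{lemma}
\begin{proof}
The bound \eqref{en1} follows from \eqref{energy}. By Lemma \ref{lem:ode}, the positive part of $D_t\ln(1+e)$ is at most $C|\nabla\bu|$. As $\ln(1+e)\ge0$, integration over $Q_t$ gives \eqref{en2}.

The mean of $\phi$ is conserved. Choose $\delta>0$ with $|\int_\Omega\phi|\le1-3\delta$. Then each of the sets $\{\phi\ge-1+\delta\}$ and $\{\phi\le1-\delta\}$ has measure at least $\delta$. On the first one, $h\ge\Psi'(\phi)\ge-C$. By \eqref{en2}, the second one has a subset of measure $\delta/2$ on which $e\le C$, and hence $h\le C$. Averaging $h-\int_\Omega h$ over these sets, we find $|\int_\Omega h|\le C+C\n{\nabla h}$. Since $\nabla K*\phi$ is bounded, this proves \eqref{en3}. The last assertion now follows from \eqref{key}.
\end{proof}

\section{Global Regularity}\label{sec:reg}
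In this section constants may depend on the smooth data, on $\eta$ and on $T$. We assume that
\begin{equation}\label{serrin}
\bu\in L^4_tL^6\qquad\text{if $d=3$ and $\eta=0$ in regime (II).}
\end{equation}
In all other cases nothing is assumed. By Lemma \ref{lem:ode}, $\det\B\ge c$, and therefore
\begin{equation}\label{Binv}
|\B^{-1}|\le CN^{d-1},\qquad|D_te|\le CN|\nabla\bu|+CN^{d-1}.
\end{equation}

\subsection{Stronger Estimate for the Chemical Potential}
Define
\[
Y=3+\n{\nabla q}^2,\qquad Z=1+\int_\Omega a|\Delta q|^2,\qquad\beta=Y+\n\bu_{H^1}^2.
\]
By Lemma \ref{lem:energy}, $\beta\in L^1(0,T)$, $\n h_{H^1}^2\le CY$ and $Y+\n h_{H^2}^2\le CZ$. Moreover $\n\bu^2\le CY$. This follows from \eqref{en1} in regimes (I) and (II), and from \eqref{sysu} and \eqref{key} in regime (III).

\begin{lemma}
We have
\begin{equation}\label{Yineq}
\dot Y+Z\le CY^2+C\int_\Omega\big(M^{3-\sigma}|\nabla\bu|^2+|\nabla\bu||\nabla q|^2\big).
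\end{equation}
\end{lemma}
\begin{proof}
From \eqref{CH} and \eqref{chem},
\begin{equation}\label{qeq}
\begin{gathered}
D_tq-a\Delta q=\mu'D_te-D_t(K*\phi),\\
D_t(K*\phi)=K*\Div(\nabla q-\phi\bu)+\bu\cdot\nabla K*\phi.
\end{gathered}
\end{equation}
Multiply the first equation by $-\Delta q$ and use
\[
-\int_\Omega\Delta q\,D_tq=\frac12\dot Y+\int_\Omega\nabla\bu:(\nabla q\otimes\nabla q).
\]
Young's inequality gives
\[
\dot Y+Z\le1+2\int_\Omega a^{-1}\big(|\mu'D_te|^2+|D_t(K*\phi)|^2\big)+2\int_\Omega|\nabla\bu||\nabla q|^2.
\]
Here $\n{D_t(K*\phi)}^2\le CY$. By \eqref{Binv} and Lemma \ref{lem:key}, and since $\sigma=1$ if $d=3$,
\[
a^{-1}|\mu'D_te|^2\le CM^{3-\sigma}|\nabla\bu|^2+CM^4.
\]
Finally $\int_\Omega M^4\le CY^2$.
\end{proof}

Now split $\bu=\bv+\bw$ with $\bw=\mathcal S\Sigma$. By \eqref{key}, $\n\bw_{W^{1,6}}^2\le CY$. The remainder solves
\begin{equation}\label{veq}
\PP(\rho\,\partial_t\bv)-\Delta\bv=\PP g,\qquad g=\bff-(\bmm\cdot\nabla)\bu-\rho\,\partial_t\bw.
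\end{equation}
We have $\partial_t\bw=\mathcal S(D_t\Sigma)-\sum_j\partial_j\mathcal S(u_j\Sigma)$, and by \eqref{key},
\[
|D_t\Sigma|=|\mu'\Delta q\,(\B-\I)+\mu D_t\B|\le CM\big(\sqrt a\,|\Delta q|+1+|\nabla\bu|\big).
\]
Let $r=4$ if $d=2$, and $r=2$ if $d=3$. The embeddings $W^{1,4/3}\subset L^r$ and $H^1\subset L^{2r}\cap L^6$ yield
\begin{equation}\label{wt}
\n{\partial_t\bw}_r^2\le CY(Z+\beta),\qquad\n{\partial_t\bw}_6^2\le C\n M_\infty^2(Z+\beta).
\end{equation}

\begin{proposition}\label{prop:q}
We have
\begin{equation}\label{qv}
Y+\n\bv_{H^1}^2\in L^\infty(0,T),\qquad Z+\n\bv_{H^2}^2\in L^1(0,T).
\end{equation}
Moreover, $\bv\in L^1_tW^{2,p}$ for some $p\in(d,6]$.
\end{proposition}
\begin{proof}
\emph{Regimes (II) and (III).} We first show that $\nabla\bu\in L^2_tL^3$. In regime (III), \eqref{veq} gives $\bv\in L^\infty_tW^{2,6}$, and the claim follows.

In regime (II), maximal regularity and $\Sigma\in L^2_tL^6$ reduce the claim to $\bu\otimes\sR_\eta\bu\in L^2_tL^3$. This follows from \eqref{en1} if $\eta>0$, and from \eqref{serrin} if $\eta=0$ and $d=3$. Let $\eta=0$ and $d=2$. Then $\n{\exp(t\Delta)\PP\Div F}_{12}\le Ct^{-3/4}\n F_3$. By Duhamel's formula and the Hardy--Littlewood--Sobolev inequality,
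\[
\n\bu_{L^4(t_0,t;L^{12})}\le C(t_0)+C\n\bu_{L^4(t_0,T;L^4)}\n\bu_{L^4(t_0,t;L^{12})}\qquad(t_0<t<T).
\]
Since $\bu\in L^4_tL^4$ by \eqref{en1}, the last term can be absorbed for $t_0$ close to $T$. Thus $\bu\in L^4_tL^{12}$, and the claim follows.

The right-hand side of \eqref{Yineq} is at most $C(Y+\n{\nabla\bu}_3^2)Y+Z/2$. Gronwall's lemma gives $Y\in L^\infty$ and $Z\in L^1$, which settles regime (III). In regime (II), \eqref{wt} now gives
\[
\n g^2\le C(1+\n{\nabla\bv}^2)\n{\nabla\bu}_3^2+C(Z+\beta),
\]
and \eqref{qv} follows from Lemma \ref{lem:lin}(i). Consequently $\nabla\bu\in L^2_tL^6$, and $M,\bu\in L^4_tL^\infty$ by Agmon's inequality. With \eqref{wt} we get $g\in L^{4/3}_tL^6$, and so $\bv\in L^{4/3}_tW^{2,6}$.

\emph{Regime (I).} Let $V=Y+\n{\nabla\bv}^2$, so that $\beta\le CV$. Lemma \ref{lem:BG} for $h-\int_\Omega h$, with $\lambda_0=1$ and $\lambda=\beta$, gives
\[
\n M_\infty\le C(Y\ln V)^{1/2}+CZ^{1/2}/\beta.
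\]
Also $\int_\Omega|\nabla\bu||\nabla q|^2\le C(\beta YZ)^{1/2}$ by Ladyzhenskaya's inequality. As $\sigma=2$, inequality \eqref{Yineq} becomes
\begin{equation}\label{I1}
\dot Y+\tfrac12Z\le C\beta(Y+\ln V).
\end{equation}

We turn to $g$. From $\n\bmm_4^2\le C(Z+\beta)$ and $\n\bu_4^2\le C\beta^{1/2}$,
\[
\n{(\bmm\cdot\nabla)\bw}^2\le CY(Z+\beta),\qquad\n{(\bu\cdot\nabla)\bv}^2\le C\beta^{1/2}\n{\nabla\bv}\n{\Delta\bv}.
\]
Lemma \ref{lem:BG} for $\nabla q$, with $\lambda_0=(Z/Y)^{1/2}$ and $\lambda=Z^{1/2}$, gives
\[
\n{(\nabla q\cdot\nabla)\bv}^2\le CZ\ln Y\,\n{\nabla\bv}^2+CZ^{1/2}\n{\nabla\bv}\n{\Delta\bv}.
\]
We insert these bounds and \eqref{wt} into Lemma \ref{lem:lin}(i) and add \eqref{I1}. For some $C_1\ge1$,
\begin{equation}\label{I2}
\dot V+c\n{\Delta\bv}^2\le C_1(\beta+Z\ln Y)V.
\end{equation}
Multiplying \eqref{I1} by $1+\ln Y$, we also have
\[
\ddt(Y\ln Y)+\tfrac12Z\ln Y\le C\beta(Y+\ln V)\ln Y.
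\]
Hence $\mathcal L=4C_1Y\ln Y+\ln V$ satisfies
\[
\dot{\mathcal L}+C_1Z\ln Y\le C\beta\,\mathcal L\ln\mathcal L.
\]
Since $\beta\in L^1$, the function $\mathcal L$ is bounded and $Z\in L^1$. Together with \eqref{I2} this proves \eqref{qv}.

Take $p$ from Lemma \ref{lem:lin}(ii). The functions $\bu,\nabla q,\nabla\bv$ belong to $L^\infty_tL^2\cap L^2_tH^1\subset L^{2p'}_tL^{2p}$. Further $\nabla\bw\in L^\infty_tL^6$, and $\partial_t\bw\in L^2_tL^4$ by \eqref{wt}. Therefore $g\in L^{p'}_tL^p$, and so $\bv\in L^{p'}_tW^{2,p}$.
\end{proof}

\subsection{Lipschitz Bound and Strict Separation}
\begin{proposition}\label{prop:lip}
We have $\nabla\bu\in L^1_tL^\infty$, $\B\in L^\infty_tW^{1,p}$ and $e,h\in L^\infty(Q_T)$.
\end{proposition}
\begin{proof}
Let $\ell=\ln\det\B$, and set
\[
R=\frac{|\nabla\B|}N\quad\text{if }\sigma=1,\qquad R=\frac{|\nabla\B|+|\nabla\ell|}N\quad\text{if }\sigma=2.
\]
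By \eqref{defs}, $a\nabla\phi=\nabla h-\mu'\nabla e$ and $|\nabla\Sigma|\le C\mu'N|\nabla\phi|+\mu NR$. If $\sigma=1$, then $|\nabla e|\le CN^3R$ by \eqref{Binv}, so that $|\nabla\phi|\le C(1+\phi)(|\nabla h|+N^3R)$. If $\sigma=2$, then $|\nabla e|\le CNR$, so that $|\nabla\phi|\le C|\nabla h|/N+C(1+\phi)R$. In both cases Lemma \ref{lem:key} yields
\begin{equation}\label{gradS}
|\nabla\phi|+|\nabla\Sigma|\le CM|\nabla h|+CM^4R.
\end{equation}

From \eqref{Beq} we get $|D_tN|\le C(1+|\nabla\bu|)N$ and
\[
D_t|\nabla\B|\le C(1+|\nabla\bu|)|\nabla\B|+CN(|\nabla^2\bu|+|\nabla\phi|).
\]
If $\sigma=2$, then $d=2$ and $D_t\ell=\gamma(\exp(-\ell)\tr\B-2)$, where $\exp(-\ell)\le C$. Differentiating the factor $\exp(-\ell)$ produces a nonpositive multiple of $\nabla\ell$. Hence
\[
D_t|\nabla\ell|\le|\nabla\bu||\nabla\ell|+C|\nabla\B|+CN|\nabla\phi|.
\]
In both cases, therefore,
\begin{equation}\label{Req}
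D_tR\le C(1+|\nabla\bu|)R+C|\nabla^2\bu|+C|\nabla\phi|\qquad\text{a.e.}
\end{equation}

Let $y=3+\n R_p$ and $\Lambda=Z+\n\bv_{W^{2,p}}\in L^1(0,T)$. Since $Y$ is bounded, $\n M_\infty^4+\n{\nabla h}_p^2\le CZ$. Thus \eqref{gradS} gives $\n{\nabla\phi}_p+\n{\nabla\Sigma}_p\le CZy$, and so $\n{\nabla^2\bu}_p\le C\Lambda y$. By \eqref{logS} and \eqref{key},
\[
\n{\nabla\bu}_\infty\le C\Lambda+CZ^{1/4}\ln(2+CZy)\le C\Lambda\ln y.
\]
Now \eqref{Req} implies $\dot y\le C\Lambda y\ln y$. Hence $y$ is bounded and $\nabla\bu\in L^1_tL^\infty$. By Lemma \ref{lem:ode}, $e$ and $N$ are bounded, and so $\B\in L^\infty_tW^{1,p}$.

Finally, $\Delta K$ is a finite measure, so the right-hand side of the first equation in \eqref{qeq} is bounded by $C(1+\n\bu_{W^{1,\infty}}+\n q_\infty)$. The maximum principle and Gronwall's lemma bound $q$, and hence $h$.
\end{proof}

Thus $(h,\B)$ stays in a compact subset of $\mathbb R\times\Sp$. In particular $\sup_{Q_T}|\phi|<1$ and $c\le a\le C$.

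\subsection{Higher Regularity}
\begin{proposition}\label{prop:high}
We have $(\bu,h,\B)\in L^\infty_tH^k$.
\end{proposition}
\begin{proof}
\emph{Continuity of $h$.} Equation \eqref{CH} can be written as
\[
\partial_t\phi-\Div(a\nabla\phi)=\Div F,\qquad F=\mu'\nabla e-\nabla K*\phi-\phi\bu\in L^\infty_tL^p.
\]
By the De Giorgi--Nash theorem \cite[Chapter III, Theorem 10.1]{LSU}, a bounded solution of such an equation, with $c\le a\le C$, $p>d$ and smooth initial value, is uniformly H\"older continuous. Since $\B\in L^\infty_tW^{1,p}$, \eqref{defs} gives $h\in L^\infty_tC^\alpha$ for some $\alpha>0$.

Given $\varepsilon>0$, mollification now splits $h=h_1+h_2$ with $\n{h_1}_{C^3}\le C_\varepsilon$ and $\n{h_2}_\infty\le\varepsilon$. The inequalities
\[
\n{\nabla h_2}_6\le C\varepsilon^{2/3}\n{h_2}_{H^3}^{1/3},\qquad\n{\Delta h_2}_3\le C\varepsilon^{1/3}\n{h_2}_{H^3}^{2/3}
\]
show that $\n{\nabla h}_6\n{\Delta h}_3\le C\varepsilon\n{\nabla\Delta h}+C_\varepsilon$.

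\emph{Second derivatives of $h$.} We have $|\nabla a|\le C(|\nabla h|+|\nabla\B|)$, and the embedding $H^1\subset L^{2p/(p-2)}$ is compact. Therefore
\[
\n{\nabla a\,\Delta h}\le C\varepsilon\n{\nabla\Delta h}+C_\varepsilon(1+\n{\Delta h}).
\]
The chain rule gives $\n{\nabla(ag_2)}\le C(1+\n\bu_{H^2})(1+\n h_{H^2})$. Here $\bu\in L^2_tH^2$, by \eqref{qv} and because $\Sigma\in L^\infty_tH^1$. Differentiate $\partial_th=a\Delta h+ag_2$ and multiply by $-\nabla\Delta h$. For small $\varepsilon$ we obtain
\[
\ddt\n{\Delta h}^2+c\n{\nabla\Delta h}^2\le C(1+\n\bu_{H^2}^2)(1+\n{\Delta h}^2).
\]
Thus $h\in L^\infty_tH^2\cap L^2_tH^3$. In particular $\rho$ and $a^{-1}$ belong to $L^\infty_tW^{1,p}$.

\emph{Induction.} Let $E_j=1+\n{(\bu,h,\B)}_{H^j}$. We show for $j=2,\dots,k$ that $E_j$ is bounded and $(\bu,h)\in L^2_tH^{j+1}$. At each step, the bounds already known allow us to apply Lemma \ref{lem:lin}(iii) with index $j$. The product and composition estimates give
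\[
\n{g_1}_{H^{j-1}}+\n{g_2}_{H^{j-1}}\le C\Lambda_jE_j,
\]
where $\Lambda_2=1+\n\bu_{H^2}+\n h_{H^3}$, and $\Lambda_j=1+\n\bu_{H^3}+\n h_{H^3}$ for $j\ge3$. These functions are already known to lie in $L^2(0,T)$. Hence
\[
\n{(\bu,h)(t)}_{H^j}^2+\int_0^t\n{(\bu,h)}_{H^{j+1}}^2\le C+C\int_0^t\Lambda_j^2E_j^2.
\]
In regime (III), the bound for $\bu$ comes instead from $\n\bu_{H^{i+1}}\le C(1+\n{(h,\B)}_{H^i})$ for $i=j-1,j$. By \eqref{transport} and $\nabla\bu\in L^1_tL^\infty$,
\[
\n{\B(t)}_{H^j}\le C+C\int_0^t\big(\n\bu_{H^{j+1}}+E_j\big).
\]
Together these give $E_j(t)^2\le C+C\int_0^t\Lambda_j^2E_j^2$, and Gronwall's lemma completes the step.
\end{proof}

\subsection{Completing the Proofs of Theorems \ref{thm:main} and \ref{thm:serrin}}\label{sec:complete}
If $T_k<\infty$ and \eqref{serrin} holds with $T=T_k$, then Propositions \ref{prop:lip} and \ref{prop:high} contradict Proposition \ref{prop:local}.

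In the cases of Theorem \ref{thm:main}, and also whenever $\eta>0$, condition \eqref{serrin} is void. Hence $T_k=\infty$ for all $k$. By uniqueness the solution does not depend on $k$, and the equations give smoothness in time.

In the case of Theorem \ref{thm:serrin}, put $T_*=T_6\ge T_k$. If $T_k<T_*$, then \eqref{serrin} holds with $T=T_k$, which is impossible. So the solution is smooth on $[0,T_*)$, and if $T_*<\infty$, then \eqref{serrin} fails for $T=T_*$.\qed

\section{Existence of Weak Solutions ($\eta\to0$)}\label{sec:weak}
We now prove Theorem \ref{thm:weak}. Since $\sigma=1$, $\Phi(h,\B)$ is a Lipschitz function of $h-e(\B)$, with derivative $a^{-1}>0$.

\subsection{Uniform Bounds}
For $\eta=1/n$, take the smooth data
\[
\bu_0^n=\sR_\eta\bu_0,\qquad\B_0^n=\sR_\eta\B_0,\qquad\phi_0^n=(1-\eta)\sR_\eta\phi_0.
\]
Jensen's inequality gives $e(\B_0^n)\le\sR_\eta e(\B_0)$. Hence $e(\B^n_0)\to e(\B_0)$ in $L^1$, and the initial energies converge. By Section \ref{sec:complete}, the regularized system has global smooth solutions $(\bu^n,h^n,\B^n)$, and Lemma \ref{lem:energy} holds for them uniformly in $n$.

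Interpolation bounds $\Sigma^n$ in $L^{8/3}(Q_T)$ and $\bu^n$ in $L^{10/3}(Q_T)$. The equations bound $\partial_t\bu^n$ in $L^{4/3}_tH^{-1}$ and $\partial_t\phi^n$ in $L^2_tH^{-1}$. By the Aubin--Lions--Simon lemma \cite{Sim}, along a subsequence,
\begin{gather*}
\bu^n\to\bu\ \text{ in }L^3(Q_T),\qquad\phi^n\to\phi\ \text{ in }C([0,T];H^{-1}),\\
(\bu^n,h^n)\rightharpoonup(\bu,h)\ \text{ in }L^2_tH^1,\qquad\Sigma^n\rightharpoonup\overline\Sigma\ \text{ in }L^{8/3}(Q_T).
\end{gather*}
For each $t$, $\nabla K*\phi^n(t)$ converges pointwise and boundedly, so $\bff^n(t)\rightharpoonup\bff(t)$ in $L^2$. Thus $\bff^n\to\bff$ in $L^2_tH^{-1}$. It follows that \eqref{mom} holds with the stress $\overline\Sigma$, and that \eqref{CH} holds with $q=h-K*\phi$, both with their initial conditions. It remains to identify $\overline\Sigma$ and $\phi$.

\subsection{Compactness of the Chemical Potential}
We use monotonicity, as is customary for elliptic-parabolic equations \cite{AL}. For $\chi\in C^\infty(\overline{Q_T})$,
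\[
(\partial_t+\bu^n\cdot\nabla)\Phi(\chi,\B^n)=a^{-1}(\partial_t+\bu^n\cdot\nabla)(\chi-e(\B^n)),
\]
where $a$ is evaluated at $(\chi,\B^n)$. By \eqref{key1}, $a^{-1}\le C_\chi/(1+e(\B^n))$. So the right-hand side is bounded in $L^1(Q_T)$ by \eqref{en2}, and $\Phi(\chi,\B^n)$ is relatively compact in $L^2_tH^{-1}$ by \cite{Sim}. Approximating $h$ by $\chi$ in $L^2(Q_T)$, we see that the same holds for $\Phi(h,\B^n)$. It also holds for $\Phi(h^n,\B^n)=\phi^n$. Therefore
\[
\int_{Q_T}\big(\Phi(h^n,\B^n)-\Phi(h,\B^n)\big)(h^n-h)\to0.
\]
The integrand is nonnegative, and it is at least $c_L|h^n-h|^2$ on the set where $|h^n|+|h|+e(\B^n)\le L$. By Lemma \ref{lem:energy}, the measure of the complement of this set tends to zero as $L\to\infty$, uniformly in $n$. Hence $h^n\to h$ in measure, and so in $L^1(Q_T)$.

\subsection{Oscillations of the Velocity Gradient}
Let $\bz^n$ solve
\[
\partial_t\bz^n-\Delta\bz^n+\nabla p^n=\Div(\Sigma^n-\overline\Sigma),\qquad\Div\bz^n=0,\qquad\bz^n(0)=0.
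\]
Then $\nabla\bz^n\rightharpoonup0$ in $L^{8/3}(Q_T)$, $\bz^n\to0$ in $L^2(Q_T)$, and the mean-free pressure $p^n$ is bounded in $L^2(Q_T)$. Testing with $\xi\bz^n$ for $\xi\in C^\infty_c(Q_T)$, we find
\begin{equation}\label{flux}
|\nabla\bz^n|^2+\Sigma^n:\nabla\bz^n\rightharpoonup0\qquad\text{in }L^{4/3}(Q_T).
\end{equation}
The difference $\bu^n-\bu-\bz^n$ solves the Stokes system with initial value $\bu_0^n-\bu_0$ and force $\bff^n-\bff-\Div(\bu^n\otimes\sR_\eta\bu^n-\bu\otimes\bu)$. The tensor in brackets tends to zero in $L^{3/2}(Q_T)$. By the energy estimate and maximal regularity,
\begin{equation}\label{rest}
\nabla(\bu^n-\bu-\bz^n)\to0\qquad\text{in }L^{3/2}(Q_T).
\end{equation}

\subsection{Compactness of the Tensor}
With the flows of Lemma \ref{lem:flow}, write $\hat g^n=g^n\circ X^n$ and $\hat g=g\circ X$. Set $A=(\nabla\bu)\circ X$ and $P^n=(\nabla\bz^n)\circ X^n$. For a.e.\ $y$, we \emph{define} $\hat\B(y,\cdot)$ by
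\begin{equation}\label{limode}
\partial_t\hat\B=A\hat\B+\hat\B A^\top-\gamma(\Phi(\hat h,\hat\B))(\hat\B-\I),\qquad\hat\B(y,0)=\B_0(y).
\end{equation}
The right-hand side is locally Lipschitz on $\Sp$, with a constant that is integrable in time. By Lemma \ref{lem:ode}, the solution stays in a compact subset of $\Sp$ on $[0,T]$. Define $\B$ by $\B\circ X=\hat\B$. We show that $\B^n\to\B$ in measure.

The sets
\[
\Omega_L=\Big\{y:\ e(\B_0(y))+\int_0^T\big(|A|+\hat h^2\big)(y,t)\,\mathrm dt\le L\Big\}
\]
exhaust $\Omega$ up to a null set. Fix $L$ and work on $\Omega_L\times(0,T)$. There $\hat\B$ takes values in a fixed compact convex subset of $\Sp$. Choose $\delta>0$ such that the closed $\delta$-neighborhood of this set lies in $\Sp$, and put
\[
\omega_n=\min\{\delta,|\hat\B^n-\hat\B|\}.
\]
The tensor $\hat\B^n$ solves \eqref{limode} with coefficients $A^n=(\nabla\bu^n)\circ X^n$ and $\hat h^n$, and with initial value $\B_0^n$. As long as $\omega_n<\delta$,
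\[
|\partial_t(\hat\B^n-\hat\B)|\le C_L\big((1+|A|)\omega_n+|A^n-A|+|\hat h^n-\hat h|\big).
\]
By \eqref{rest} and Lemma \ref{lem:flow}, $A^n-A-P^n$ and $\hat h^n-\hat h$ tend to zero in $L^1$. Gronwall's lemma therefore gives
\begin{equation}\label{omega}
\omega_n(y,t)\le C_L\int_0^t|P^n(y,s)|\,\mathrm ds+\varepsilon_n(y),\qquad\varepsilon_n\to0\ \text{ in }L^1(\Omega_L).
\end{equation}
This holds up to the first time at which $\omega_n=\delta$, and then for all $t$, because the right-hand side is nondecreasing. We may assume $\varepsilon_n\le\delta$.

Next let $S(h,\B)=(1+\Phi(h,\B))(\B-\I)$. By Lemma \ref{lem:key}, $|S|+|\partial_hS|\le C(1+|h|)$. Hence $\hat\Sigma^n-S(\hat h,\hat\B^n)\to0$ in measure. The squares of these differences are equi-integrable, so the convergence holds in $L^2$. Distinguishing the cases $\omega_n<\delta$ and $\omega_n=\delta$, we also have
\[
|S(\hat h,\hat\B^n)-S(\hat h,\hat\B)|\le C_L(1+|\hat h|)\,\omega_n.
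\]
Put $U^n=\hat\Sigma^n-S(\hat h,\hat\B)$. Since $|P^n+U^n|^2\ge0$,
\begin{equation}\label{PU}
|P^n|^2\le2\big(|P^n|^2+U^n:P^n\big)+|U^n|^2.
\end{equation}
The bracket tends weakly to zero in $L^1$, by \eqref{flux}, Lemma \ref{lem:flow} and the convergence $P^n\rightharpoonup0$ in $L^2$.

Pass to a subsequence with $\omega_n^2\rightharpoonup\omega$ weakly-$*$ in $L^\infty$ and $|P^n|^2\rightharpoonup\zeta$ in $L^{4/3}$. Then \eqref{omega} and \eqref{PU} yield
\[
\omega(y,t)\le C_L\int_0^t\zeta(y,s)\,\mathrm ds,\qquad\zeta\le C_L(1+\hat h^2)\,\omega\qquad\text{a.e.}
\]
Gronwall's lemma for each fixed $y$ shows that $\omega=0$. As the subsequence and $L$ were arbitrary, $\hat\B^n\to\hat\B$ in measure. By Lemma \ref{lem:flow}, $\B^n\to\B$ in measure.

\subsection{Proof of Theorem \ref{thm:weak}}
Along a subsequence, $(\bu^n,h^n,\B^n)\to(\bu,h,\B)$ a.e.\ in $Q_T$. Thus $\phi=\Phi(h,\B)\in(-1,1)$, which is \eqref{chem}, and $\overline\Sigma=\mu(\phi)(\B-\I)$. This gives (1) and (2) of Definition \ref{def:weak}, and \eqref{limode} is (3). Finally, (4) follows from \eqref{energy} for the approximations, by Fatou's lemma and weak lower semicontinuity of norms.\qed

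\appendix
\section{Local Well-Posedness}\label{sec:local}
We prove Proposition \ref{prop:local}. Let $h_0$ be given by \eqref{defs}, and let $T\le1$. Let $\mathcal X$ be the set of triples $(\bu,h,\B)$ which attain the initial data, have $\Div\bu=0$ and $\B$ symmetric, and satisfy
\[
\n{(\bu,h)}_{\mathbb E_k}+\n\B_{L^\infty_tH^k}\le R_0,\qquad\n{(h-h_0,\B-\B_0)}_{L^\infty_tH^{k-1}}\le\varepsilon_0.
\]
We fix $\varepsilon_0$ so small that $(h,\B)$ stays in a compact subset of $\mathbb R\times\Sp$. Given an element of $\mathcal X$, insert it into $\rho$, $a$, $g_1,g_2,g_3$ and the transport velocity in \eqref{sys}, and solve the three resulting linear problems.

The constant in Lemma \ref{lem:lin}(iii) is independent of $R_0$, because it involves only the $H^{k-1}$ norms of $\rho$ and $a^{-1}$. Moreover,
\[
\n{(g_1,g_2)}_{L^2_tH^{k-1}}+\n{g_3}_{L^1_tH^k}+\n\bu_{L^1_tH^{k+1}}\le C(R_0)T^{1/2}.
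\]
By Lemma \ref{lem:lin}(iii) and \eqref{transport}, the new triple satisfies the first bound defining $\mathcal X$ if $R_0$ is large and $T$ is then small. Its time derivative is bounded by $C(R_0)$ in $L^2_tH^{k-1}$, so the second bound also holds for small $T$.

The set $\mathcal X$ is complete in the norm of $\mathbb E_{k-1}\times\mathbb E_{k-1}\times L^\infty_tH^{k-1}$. Take two elements at distance $D$ in this norm, and denote differences by $[\,\cdot\,]$. Then
\[
\n{([g_1],[g_2])}_{L^2_tH^{k-2}}+\n{[g_3]}_{L^1_tH^{k-1}}\le C(R_0)T^{1/2}D.
\]
The equations for the differences of the images contain two more kinds of terms. The first is $[\bu]\cdot\nabla\B$, which obeys the same bound as $[g_3]$. The second is $[b]\,\partial_tz$, with $(b,z)=(\rho,\bu)$ or $(a^{-1},h)$ and $z$ taken from one of the images. Lemma \ref{lem:lin}(iii) with index $k-1$, applied to $z-z(0)$, gives $\n{\partial_tz}_{L^2_tH^{k-2}}\le C(R_0)T^{1/2}$. So these terms obey the same bound as $[g_1]$ and $[g_2]$.

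Hence the map is a contraction for small $T$. This gives existence, and the same estimate gives uniqueness. Continuity of $\B$ in $H^k$ follows from the linear transport equation. In regime (III), $\bu=(-\Delta)^{-1}\PP(\Div\Sigma+\bff)$ is a locally Lipschitz function of $(h,\B)$ from $H^j$ to $H^{j+1}$ for $j\ge2$, and we iterate on $(h,\B)$ alone.

The time $T$ depends only on upper bounds for $\n{(\bu_0,h_0,\B_0)}_{H^k}$ and $\n{e(\B_0)}_\infty$. This gives the continuation criterion.\qed

\end{document}
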